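\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Dc}{\mathcal D}
\newcommand{\db}{\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[2]

\title[Minimal hypersurfaces in the complex projective plane]
{The second pinching problem for minimal\\ hypersurfaces in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X:M^3\to\CP^2$ be a closed minimal hypersurface of the complex projective plane of holomorphic sectional curvature $4$, and let $S$ be the squared norm of its second fundamental form. We show that $X(M)$ is a geodesic sphere of radius $\pi/3$ whenever $2\le S\le 19/2$. The function $S$ is not assumed to be constant, and $19/2$ cannot be replaced by $10$. In particular, the second pinching conjecture holds for the minimal hypersurfaces of $S^5$ that are invariant under the Hopf action.
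\end{abstract}
\maketitle

\section{Introduction}

Let $\CP^2$ carry the Fubini--Study metric of holomorphic sectional curvature $4$, and let $X:M^3\to\CP^2$ be a minimal immersion of a closed connected manifold. We denote the shape operator by $A$ and put $S=|A|^2$, so that the scalar curvature of $M$ is $12-S$.

By Takagi's classification \cite{Takagi}, $\CP^2$ contains two homogeneous minimal hypersurfaces up to congruence. They are the geodesic sphere of radius $\pi/3$, with $S=2$, and the tube of radius $\pi/8$ over the conic $z_0^2+z_1^2+z_2^2=0$, with $S=10$. In 1970 Lawson \cite{Lawson70} proved that $S\le2$ characterizes the geodesic sphere. For related results, see Okumura \cite{Okumura}, Kon \cite{Kon} and Fetcu--Nardulli \cite{FN}. The second pinching problem asks how far above $2$ this rigidity persists.

Under the Hopf fibration $S^5\to\CP^2$, the hypersurface $M$ lifts to a closed minimal hypersurface of the unit sphere. The second fundamental form of the lift has squared norm $\widetilde S=S+2$. The problem is therefore the circle-invariant case, for $n=4$, of a question which Peng and Terng \cite{PT1,PT2} studied after the first gap theorem \cite{Simons,CdCK,Lawson69}. The expected answer is part of the stronger version of Chern's conjecture; see \cite{XX,LXXZ}.

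\begin{conjecture}\label{conj}
If a closed minimal hypersurface of the unit sphere $S^{n+1}$ satisfies $n\le\widetilde S\le2n$, then it is isoparametric, and $\widetilde S\equiv n$ or $\widetilde S\equiv2n$.
\end{conjecture}

Peng and Terng \cite{PT2} obtained rigidity on a short interval $[n,n+\delta(n)]$ for $n\le5$; see also Cheng--Ishikawa \cite{CI}. Ding and Xin \cite{DX} treated all dimensions, and the length of the interval was raised to $n/22$ by Xu and Xu \cite{XX} and to $n/18$ by Lei, Xu and Xu \cite{LXX}.

More is known when $\widetilde S>n$ is constant. In this case the conjecture holds for $n=3$ \cite{PT1}. For $n\ge4$, after work of Yang--Cheng \cite{YC}, Suh--Yang \cite{SY} and Cheng--Li--Wei--Yin \cite{CLWY}, Li, Xu, Xu and Zhao \cite{LXXZ} recently proved $\widetilde S>8n/5$. In $S^5$ the hypersurface is known to be isoparametric if one more curvature function is constant \cite{HXZ,DK,GLLY}.

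For hypersurfaces of $\CP^2$, Conjecture \ref{conj} predicts rigidity on $2\le S\le6$. The theorem of \cite{LXX} covers $2\le S\le20/9$, and that of \cite{LXXZ} covers constant $S\le22/5$. We prove the prediction on a considerably longer interval.

\begin{theorem}\label{main}
Let $X:M^3\to\CP^2$ be a closed connected minimal hypersurface. If
\[
2\le S\le\frac{19}{2}
\]
on $M$, then $S\equiv2$ and $X(M)$ is a geodesic sphere of radius $\pi/3$. The same conclusion holds if $S$ is constant and $S\le19/2$.
\end{theorem}

\begin{corollary}\label{sphere}
Let $\widetilde X:\widetilde M^4\to S^5\subset\mathbb C^3$ be a closed connected minimal hypersurface to which the Hopf vector field $i\widetilde X$ is everywhere tangent. If $4\le\widetilde S\le23/2$, then $\widetilde S\equiv4$ and the image is the Clifford hypersurface $S^1(1/2)\times S^3(\sqrt3/2)$. In particular, Conjecture \ref{conj} holds for Hopf-invariant hypersurfaces of $S^5$.
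\end{corollary}

We also obtain an integral inequality whose equality cases are exactly the two homogeneous examples. Let $N$ be a local unit normal, let $\xi=JN$, and let $b$ be the component of $A\xi$ orthogonal to $\xi$.

\begin{theorem}\label{integral}
Every closed connected minimal hypersurface $X:M^3\to\CP^2$ satisfies
\[
\int_M\Bigl\{(S-2)(S-10)+\tfrac14(S+12)|b|^2\Bigr\}\ge0 .
\]
Equality holds if and only if $X(M)$ is the geodesic sphere of radius $\pi/3$ or the tube of radius $\pi/8$ over the conic, up to congruence.
\end{theorem}

The tube shows that Theorem \ref{main} fails with $10$ in place of $19/2$. We do not know whether it holds under the condition $2\le S<10$, so the optimal constant is located here only between $19/2$ and $10$. Conjecture \ref{conj} without symmetry is not settled in this paper.

The method of Peng and Terng estimates the second covariant derivative of the second fundamental form. Our estimates involve first derivatives only. We split $A$ into a real function $\alpha$ and two complex quantities $b$ and $q$, and show that the integral of
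\[
\Bigl|\partial q-\frac43\,iqb\Bigr|^2+\frac12\Bigl|\partial b-\frac{67}{192}\,ib^2\Bigr|^2+\frac14\Bigl|\partial\alpha+\frac34\,i\alpha b\Bigr|^2
\]
equals the integral of a quadratic polynomial in $S$, $|q|^2$ and $|b|^2$. This polynomial is nonpositive when $2\le S\le19/2$.

\vskip3mm
\noindent{\bf Organization}.
In Section 2 we write the structure equations in complex form. The divergence identities are established in Section 3 and combined in Section 4. Section 5 contains the proofs of the results stated above.

\section{Preliminaries}

After passing to a double cover, we may assume that $N$ is globally defined. Let $\bar\nabla$ and $\nabla$ be the connections of $\CP^2$ and $M$, with $\bar\nabla_YN=-AY$. Put $\xi=JN$ and $\eta=\ip{\cdot}{\xi}$, and let $\phi Y$ be the tangential part of $JY$. Since $J$ is parallel,
\begin{equation}\label{dxi}
\nabla_Y\xi=-\phi AY,
\end{equation}
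and the Codazzi equation is
\begin{equation}\label{codazzi}
(\nabla_YA)Z-(\nabla_ZA)Y=\eta(Z)\phi Y-\eta(Y)\phi Z+2\ip{\phi Y}{Z}\xi .
\end{equation}
See \cite{NR}, where the opposite sign is chosen for $\xi$.

The plane field $\Dc=\xi^\perp\subset TM$ is a complex line bundle. A local orthonormal frame $e_1$, $e_2=Je_1$ identifies it with $\mathbb C$. For complex numbers we write $\ip zw=\re(z\bar w)$. Since $\tr A=0$, there are a real function $\alpha$ and complex functions $b$, $q$ such that, for $Y\in\Dc$,
\begin{equation}\label{shape}
A\xi=\alpha\xi+b,\qquad AY=kY+\ip bY\xi,\qquad kY=-\frac\alpha2Y+q\bar Y .
\end{equation}
The operator $k$ is symmetric, $\tr k=-\alpha$, and
\begin{equation}\label{S}
S=\frac32\alpha^2+2|b|^2+2|q|^2 .
\end{equation}
We shall often use
\begin{equation}\label{kib}
k(ib)=-\frac12\,i\alpha b-iq\bar b .
\end{equation}

Let $D$ be the connection induced on $\Dc$. By \eqref{dxi}, for sections $Y,Z$ of $\Dc$,
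\begin{equation}\label{connection}
\begin{aligned}
\nabla_Y\xi&=-ikY, &\qquad \nabla_YZ&=D_YZ+\ip{ikY}{Z}\xi,\\
\nabla_\xi\xi&=-ib, & \nabla_\xi Z&=D_\xi Z+\ip{ib}{Z}\xi .
\end{aligned}
\end{equation}
A section of $\Dc^{\otimes j}$, $j\in\mathbb Z$, is said to have weight $j$. Its component is multiplied by $e^{-ij\theta}$ when $e_1$ is replaced by $e^{i\theta}e_1$. Thus $\alpha$, $b$, $q$ have weights $0$, $1$, $2$. For $\psi$ of weight $j$, put
\[
\partial\psi=D_{e_1}\psi+iD_{e_2}\psi,\qquad
\db\psi=D_{e_1}\psi-iD_{e_2}\psi,\qquad \psi'=D_\xi\psi .
\]
These have weights $j+1$, $j-1$ and $j$. The three operators obey the product rule, and
\[
\overline{\partial\psi}=\db\bar\psi,\qquad
D_Y\psi=\tfrac12\bigl(Y\db\psi+\bar Y\partial\psi\bigr)\quad(Y\in\Dc).
\]
An expression of weight $1$ is a globally defined vector field on $M$, and one of weight $0$ is a globally defined function. The gradient of a real function $f$ is $\partial f+f'\xi$. Since $\dv\xi=-\tr(\phi A)=0$, formula \eqref{connection} gives
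\begin{equation}\label{div}
\dv(Z+f\xi)=\re\db Z+\ip{ib}{Z}+f'
\end{equation}
for every section $Z$ of $\Dc$.

Throughout the paper we put
\[
s=S-2,\qquad x=|q|^2,\qquad y=|b|^2,\qquad u=1+x-\frac34\alpha^2 .
\]
By \eqref{S},
\begin{equation}\label{variables}
\frac34\alpha^2=1+\frac s2-x-y\ \ge0,\qquad u=2x+y-\frac s2 .
\end{equation}

\begin{lemma}\label{lem:codazzi}
On a minimal hypersurface of $\CP^2$,
\begin{align}
\db b&=-\alpha'+2iu,\label{C1}\\
b'&=\partial\alpha+\tfrac52\,i\alpha b+3iq\bar b,\label{C2}\\
\db q&=-\tfrac12\partial\alpha-\tfrac32\,i\alpha b-iq\bar b,\label{C3}\\
q'&=\tfrac12\partial b-i\alpha q+ib^2 .\label{C4}
\end{align}
\end{lemma}

\begin{proof}
Let $Y\in\Dc$. From \eqref{shape} and \eqref{connection} we find
\begin{align*}
(\nabla_YA)\xi&=D_Yb-(\alpha-k)(ikY)+\ip{\partial\alpha-2k(ib)}{Y}\xi,\\
(\nabla_\xi A)Y&=(D_\xi k)Y-\ip bY ib-\ip{ib}{Y}b+\ip{b'+k(ib)-i\alpha b}{Y}\xi .
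\end{align*}
By \eqref{codazzi}, the first line minus the second equals $iY$. The $\xi$-component of this equation is $b'=\partial\alpha-3k(ib)+i\alpha b$, which is \eqref{C2} by \eqref{kib}. For the $\Dc$-component we use
\begin{gather*}
(\alpha-k)(ikY)=i\bigl(x-\tfrac34\alpha^2\bigr)Y+i\alpha q\bar Y,\qquad
(D_\xi k)Y=-\tfrac12\alpha'Y+q'\bar Y,\\
\ip bY ib+\ip{ib}{Y}b=ib^2\bar Y .
\end{gather*}
The result is
\[
D_Yb=\bigl(-\tfrac12\alpha'+iu\bigr)Y+(q'+i\alpha q-ib^2)\bar Y .
\]
Comparing the coefficients of $Y$ and $\bar Y$ gives \eqref{C1} and \eqref{C4}.

For $Y,Z\in\Dc$, the $\Dc$-component of $(\nabla_YA)Z$ is
\[
(D_Yk)Z-\ip bZ ikY-\ip{ikY}{Z}b .
\]
By \eqref{codazzi} it is symmetric in $Y$ and $Z$. We take $Y=e_1$ and $Z=e_2$, and note that
\[
(D_{e_1}k)e_2-(D_{e_2}k)e_1=-i\bigl(\tfrac12\partial\alpha+\db q\bigr),\qquad
\ip{ike_1}{e_2}-\ip{ike_2}{e_1}=-\alpha .
\]
Hence
\[
i\bigl(\tfrac12\partial\alpha+\db q\bigr)=ik(ib)+\alpha b=\tfrac32\alpha b+q\bar b,
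\]
which is \eqref{C3}.
\end{proof}

\begin{lemma}\label{lem:commute}
Put $K=4+\frac12\alpha^2-2x$. If $\psi$ has weight $j$ and $f$ is a real function, then
\begin{align}
\partial\db\psi-\db\partial\psi&=2i\alpha\psi'-2jK\psi,\label{R1}\\
\partial(f')-(\partial f)'&=k(i\partial f)-if'b .\label{R2}
\end{align}
\end{lemma}

\begin{proof}
By the Gauss equation, the sectional curvature of $M$ on the plane $\Dc$ is $4+\det k$. The Gauss equation for the subbundle $\Dc\subset TM$ adds the determinant of the map $Y\mapsto\nabla_Y\xi=-ikY$ of $\Dc$. Therefore
\[
\ip{R^D(e_1,e_2)e_2}{e_1}=4+2\det k=K,
\]
and $R^D(e_1,e_2)$ acts on sections of weight $j$ as multiplication by $-ijK$. By \eqref{connection},
\[
[e_1,e_2]=D_{e_1}e_2-D_{e_2}e_1-\alpha\xi,\qquad
[Y,\xi]=-ikY-D_\xi Y-\ip{ib}{Y}\xi
\]
for a section $Y$ of $\Dc$. Write $D^2_{Y,Z}=D_YD_Z-D_{D_YZ}$. The first bracket gives
\[
\partial\db\psi-\db\partial\psi=-2i\bigl(D^2_{e_1,e_2}-D^2_{e_2,e_1}\bigr)\psi=-2i(-ijK\psi-\alpha\psi'),
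\]
which is \eqref{R1}. Applying the second bracket to $f$ gives
\[
\ip{\partial(f')-(\partial f)'}{Y}=-\ip{\partial f}{ikY}-f'\ip{ib}{Y},
\]
which is \eqref{R2}.
\end{proof}

We shall also use the theorem of Kimura \cite{Kimura}: a connected real hypersurface of a complex projective space with constant principal curvatures, on which $\xi$ is principal, is an open part of a homogeneous hypersurface. In $\CP^2$ the homogeneous hypersurfaces are the geodesic spheres and the tubes over the conic \cite{Takagi,NR}. The minimal ones are the two examples of the introduction.

\section{Key lemmas}

Define the real functions
\begin{gather*}
\ell_1=\ip{\partial\alpha}{i\alpha b},\qquad
\ell_2=\ip{\partial\alpha}{iq\bar b},\qquad
\ell_3=\ip{\partial b}{ib^2},\\
\ell_4=\ip{\partial b}{i\alpha q},\qquad
\ell_5=\ip{\partial q}{iqb},\qquad
\Gamma=\alpha\ip{q}{b^2}.
\end{gather*}
We have $|i\alpha b|^2=\alpha^2y$, $\ip{i\alpha b}{iq\bar b}=\Gamma$ and $|iq\bar b|^2=xy$. Thus \eqref{C2} and \eqref{C3} yield
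\begin{equation}\label{products}
\begin{aligned}
\ip{b'}{i\alpha b}&=\ell_1+\tfrac52\alpha^2y+3\Gamma, &\quad
\ip{\db q}{i\alpha b}&=-\tfrac12\ell_1-\tfrac32\alpha^2y-\Gamma,\\
\ip{b'}{iq\bar b}&=\ell_2+\tfrac52\Gamma+3xy, &
\ip{\db q}{iq\bar b}&=-\tfrac12\ell_2-\tfrac32\Gamma-xy .
\end{aligned}
\end{equation}

The first lemma concerns vector fields that are algebraic in $A$. Its first identity is Yano's classical divergence formula \cite{Yano} applied to $\xi$.

\begin{lemma}\label{lem:linear}
The following identities hold:
\begin{align}
\dv(ib)&=y-2u,\label{L0}\\
\dv(\alpha^2\,ib)&=2\ell_1+\alpha^2(y-2u),\label{L1}\\
\dv(y\,ib)&=\ell_3+y^2-4uy,\label{L2}\\
\dv(x\,ib)&=\tfrac12\ell_2+\ell_5+2xy-2xu+\tfrac32\Gamma,\label{L3}\\
\dv(i\alpha q\bar b)&=\tfrac12\ell_1+\ell_2+\ell_4+\tfrac32\alpha^2y+2\Gamma,\label{L4}\\
\dv\bigl(\ip{q}{ib^2}\xi\bigr)&=-2\ell_2+\tfrac12\ell_3+y^2-6xy-6\Gamma .\label{L5}
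\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{L0} follows from \eqref{div} and \eqref{C1}. Hence, for every real function $f$,
\[
\dv(f\,ib)=f(y-2u)+\ip{\partial f}{ib}.
\]
The choice $f=\alpha^2$ gives \eqref{L1}. Next,
\[
\partial y=\bar b\,\partial b+b\,\overline{\db b},\qquad
\partial x=\bar q\,\partial q+q\,\overline{\db q}.
\]
By \eqref{C1} and \eqref{products},
\[
\ip{\partial y}{ib}=\ell_3-2uy,\qquad
\ip{\partial x}{ib}=\ell_5-\ip{\db q}{iq\bar b}=\ell_5+\tfrac12\ell_2+\tfrac32\Gamma+xy .
\]
This proves \eqref{L2} and \eqref{L3}. By \eqref{div} and the product rule,
\[
\dv(i\alpha q\bar b)
=\re\bigl(iq\bar b\,\overline{\partial\alpha}+i\alpha\bar b\,\db q+i\alpha q\,\overline{\partial b}\bigr)+\Gamma
=\ell_2-\ip{\db q}{i\alpha b}+\ell_4+\Gamma,
\]
and \eqref{products} gives \eqref{L4}. Finally, \eqref{C4} gives
\[
\ip{q}{ib^2}'=\ip{q'}{ib^2}-2\ip{b'}{iq\bar b}
=\tfrac12\ell_3-\Gamma+y^2-2\ip{b'}{iq\bar b},
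\]
and \eqref{L5} follows from \eqref{products}.
\end{proof}

We now consider three vector fields that are linear in the first derivatives of $A$, but whose divergences contain no second derivatives. Put
\[
U=\ip{\partial\alpha}{b}\xi-\alpha'b,\qquad
W_\psi=\bar\psi\,\partial\psi-\psi\,\partial\bar\psi\quad(\psi=b,q).
\]
Each $W_\psi$ has weight $1$.

\begin{lemma}\label{lem:quadratic}
We have
\begin{align}
\dv U&=(\alpha')^2+|\partial\alpha|^2+2\ell_1+4\ell_2,\label{Q1}\\
\dv W_b&=|\partial b|^2-(\alpha')^2+2\ell_1+\ell_3-4u^2+8y+6\alpha^2y-4xy+2uy+6\Gamma,\label{Q2}\\
\dv W_q&=|\partial q|^2-\tfrac14|\partial\alpha|^2-\tfrac32\ell_1-\tfrac32\ell_2+\ell_4+\ell_5\label{Q3}\\
&\qquad+16x-8x^2-\tfrac94\alpha^2y-2xy-\tfrac52\Gamma .\notag
\end{align}
\end{lemma}

\begin{proof}
By \eqref{div} and \eqref{C1}, $\dv b=-\alpha'$. Using \eqref{R2}, we get
\begin{align*}
\dv U&=(\alpha')^2+\ip{\partial\alpha}{b'}+\ip{(\partial\alpha)'-\partial(\alpha')}{b}\\
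&=(\alpha')^2+\ip{\partial\alpha}{b'+ikb}.
\end{align*}
By \eqref{C2} and \eqref{shape}, $b'+ikb=\partial\alpha+2i\alpha b+4iq\bar b$. This proves \eqref{Q1}.

Let $\psi$ have weight $j$. Then
\[
\re\db W_\psi=|\partial\psi|^2-|\db\psi|^2-\ip{\partial\db\psi-\db\partial\psi}{\psi}.
\]
Together with \eqref{div} and \eqref{R1}, this gives the Bochner type formula
\begin{equation}\label{bochner}
\begin{aligned}
\dv W_\psi={}&|\partial\psi|^2-|\db\psi|^2+2jK|\psi|^2+2\ip{\psi'}{i\alpha\psi}\\
&+\ip{\partial\psi}{ib\psi}+\ip{\db\psi}{i\bar b\psi}.
\end{aligned}
\end{equation}

For $\psi=b$, we have
\[
|\db b|^2=(\alpha')^2+4u^2,\qquad 2Ky=8y+\alpha^2y-4xy,\qquad \ip{\db b}{iy}=2uy .
\]
Substituting these and the first formula of \eqref{products} in \eqref{bochner}, we obtain \eqref{Q2}.

For $\psi=q$, equations \eqref{C3} and \eqref{C4} give
\begin{align*}
|\db q|^2&=\tfrac14|\partial\alpha|^2+\tfrac32\ell_1+\ell_2+\tfrac94\alpha^2y+xy+3\Gamma,\\
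2\ip{q'}{i\alpha q}&=\ell_4-2\alpha^2x+2\Gamma .
\end{align*}
Also $4Kx=16x+2\alpha^2x-8x^2$. Substituting these and the last formula of \eqref{products} in \eqref{bochner}, we obtain \eqref{Q3}.
\end{proof}

\section{Main estimates}

From now on $M$ is closed. For functions $f$ and $g$ on $M$, we write $f\simeq g$ when $\int_Mf=\int_Mg$. In particular, each right-hand side in Lemmas \ref{lem:linear} and \ref{lem:quadratic} is $\simeq0$.

\begin{lemma}\label{lem:integrals}
On a closed minimal hypersurface of $\CP^2$,
\begin{align}
s&\simeq4x+y,\label{I0}\\
\alpha^2y&\simeq\tfrac43s-\tfrac{16}3x+\tfrac23sy-\tfrac43xy-\tfrac43y^2,\label{Ia}\\
\ell_1&\simeq-\tfrac13s^2+2sx+sy-\tfrac83x^2-\tfrac{10}3xy-\tfrac23y^2,\label{I1}\\
\ell_3&\simeq-2sy+8xy+3y^2,\label{I3}\\
\ell_5&\simeq-sx+\tfrac14sy+4x^2+\tfrac12xy-\tfrac58y^2,\label{I5}
\end{align}
and
\begin{equation}\label{energy}
|\partial q|^2+\tfrac12|\partial b|^2+\tfrac14|\partial\alpha|^2
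\simeq\tfrac12s^2-3s-4x-3sx-\tfrac12sy+12x^2+4xy-\tfrac14y^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{variables}, $y-2u=s-4x-y$, so \eqref{I0} follows from \eqref{L0}. To get \eqref{Ia}, multiply the first identity of \eqref{variables} by $4y/3$ and use $y\simeq s-4x$ in the linear term. By \eqref{L1}, \eqref{variables} and \eqref{I0},
\[
\ell_1\simeq\tfrac23\bigl(1+\tfrac s2-x-y\bigr)(4x+y-s)
\simeq\tfrac23\bigl(\tfrac s2-x-y\bigr)(4x+y-s),
\]
which is \eqref{I1}. By \eqref{L2}, $\ell_3\simeq4uy-y^2$, which is \eqref{I3}. Adding one quarter of \eqref{L5} to \eqref{L3} eliminates both $\ell_2$ and $\Gamma$, and gives
\[
\ell_5\simeq-\tfrac18\ell_3+2xu-\tfrac12xy-\tfrac14y^2 .
\]
Now \eqref{I5} follows from \eqref{I3} and \eqref{variables}.

To prove \eqref{energy}, consider the vector field
\[
V=W_q+\tfrac12W_b+\tfrac12U-i\alpha q\bar b-\tfrac14\ip{q}{ib^2}\xi .
\]
We compute its divergence from \eqref{Q3}, \eqref{Q2}, \eqref{Q1}, \eqref{L4} and \eqref{L5}. The terms in $(\alpha')^2$ and $\ell_4$ cancel. The coefficients of $\ell_1$, $\ell_2$ and $\Gamma$ are, respectively,
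\[
-\tfrac32+1+1-\tfrac12=0,\qquad
-\tfrac32+2-1+\tfrac12=0,\qquad
-\tfrac52+3-2+\tfrac32=0 .
\]
What remains is
\begin{align*}
\dv V={}&|\partial q|^2+\tfrac12|\partial b|^2+\tfrac14|\partial\alpha|^2+\tfrac38\ell_3+\ell_5\\
&+16x-8x^2-2u^2+4y-\tfrac34\alpha^2y-\tfrac52xy+uy-\tfrac14y^2 .
\end{align*}
We integrate, insert \eqref{I3} and \eqref{I5}, and express $u$ and $\alpha^2$ by \eqref{variables}. This yields
\[
|\partial q|^2+\tfrac12|\partial b|^2+\tfrac14|\partial\alpha|^2
\simeq\tfrac12s^2-16x-3y-3sx-\tfrac12sy+12x^2+4xy-\tfrac14y^2 .
\]
Since $-3y\simeq-3s+12x$, we obtain \eqref{energy}.
\end{proof}

\begin{proposition}\label{prop}
For real constants $\sigma,\gamma,\delta$, put
\[
\Phi_{\sigma,\gamma,\delta}
=\Bigl(\frac12-\frac\sigma3\Bigr)s\,(s-6-4\sigma)+x\,(c_0+c_1s+c_2x+c_3y)+y\,(c_4s+c_5y),
\]
where
\begin{align*}
c_0&=-4-\tfrac{16}3\sigma^2, &
c_1&=2\gamma+2\sigma-3,\\
c_2&=12-8\gamma-\tfrac83\sigma, &
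c_3&=4-\gamma+\gamma^2-8\delta-\tfrac{10}3\sigma-\tfrac43\sigma^2,\\
c_4&=-\tfrac12-\tfrac12\gamma+2\delta+\sigma+\tfrac23\sigma^2, &
c_5&=-\tfrac14+\tfrac54\gamma-3\delta+\tfrac12\delta^2-\tfrac23\sigma-\tfrac43\sigma^2 .
\end{align*}
On every closed minimal hypersurface of $\CP^2$,
\begin{equation}\label{master}
\int_M\Phi_{\sigma,\gamma,\delta}
=\int_M\Bigl\{|\partial q-\gamma\,iqb|^2+\tfrac12|\partial b-\delta\,ib^2|^2+\tfrac14|\partial\alpha+2\sigma\,i\alpha b|^2\Bigr\}\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
The integrand on the right equals
\[
|\partial q|^2+\tfrac12|\partial b|^2+\tfrac14|\partial\alpha|^2
-2\gamma\ell_5-\delta\ell_3+\sigma\ell_1
+\gamma^2xy+\tfrac12\delta^2y^2+\sigma^2\alpha^2y .
\]
We substitute \eqref{Ia}--\eqref{energy}. The terms containing neither $x$ nor $y$ add up to
\[
\Bigl(\frac12-\frac\sigma3\Bigr)s^2-\Bigl(3-\frac43\sigma^2\Bigr)s
=\Bigl(\frac12-\frac\sigma3\Bigr)s\,(s-6-4\sigma).
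\]
There is no term linear in $y$ alone, and the coefficients of $x$, $sx$, $x^2$, $xy$, $sy$ and $y^2$ are $c_0,\dots,c_5$, in this order.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ is constant, then \eqref{I0} shows that $S\ge2$. Thus in both cases $0\le s\le15/2$ on $M$. In Proposition \ref{prop} take
\[
\sigma=\frac38,\qquad\gamma=\frac43,\qquad\delta=\frac{67}{192},
\]
and write $\Phi$ for the resulting polynomial. Its coefficients are
\[
c_0=-\frac{19}4,\quad c_1=\frac5{12},\quad c_2=\frac13,\quad
c_3=\frac{31}{144},\quad c_4=0,\quad c_5=-\frac{503}{73728}.
\]
We have $c_3<c_2$, and $x+y\le1+s/2$ by \eqref{variables}. Therefore
\[
c_0+c_1s+c_2x+c_3y\le-\frac{19}4+\frac5{12}s+\frac13\Bigl(1+\frac s2\Bigr)
=\frac{7s-53}{12}\le-\frac1{24}.
\]
It follows that
\[
\Phi\le\frac38\,s\Bigl(s-\frac{15}2\Bigr)-\frac x{24}-\frac{503}{73728}\,y^2 .
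\]
Each of the three terms on the right is nonpositive, while $\int_M\Phi\ge0$ by \eqref{master}. Hence $x\equiv0$ and $y\equiv0$. Then \eqref{I0} gives $\int_Ms=0$, and since $s\ge0$ we conclude that $S\equiv2$.

We now have $b=q=0$ and $\alpha^2=4/3$. So $\xi$ is principal, and the principal curvatures $\alpha,-\alpha/2,-\alpha/2$ are constant. By Kimura's theorem and the compactness of $M$, the image $X(M)$ is a homogeneous minimal hypersurface with $S=2$. It is therefore a geodesic sphere of radius $\pi/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
The Hopf field induces a Killing field on $\widetilde M$, whose flow $\Psi_t$ satisfies $\widetilde X\circ\Psi_t=e^{it}\widetilde X$. Suppose that $\Psi_t$ fixes a point. Then $t\in2\pi\mathbb Z$, so $\widetilde X\circ\Psi_t=\widetilde X$. As $\widetilde X$ is an immersion, the differential of $\Psi_t$ at that point is the identity, and hence the isometry $\Psi_t$ is the identity. Moreover, $\Psi_{2\pi}$ permutes each of the finite fibres of $\widetilde X$, so some power of it has a fixed point. Thus the flow defines a free circle action.

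The quotient $M$ is a closed connected $3$-manifold, and $\widetilde X$ induces an immersion $X:M\to\CP^2$. The second fundamental form $h$ of $\widetilde X$ agrees with that of $X$ on horizontal vectors. On the unit vertical field $v=i\widetilde X$ it satisfies $h(v,v)=0$ and $h(v,\cdot)=-\eta$; see \cite{Lawson70}. Hence $X$ is minimal and $S=\widetilde S-2\in[2,19/2]$.

By Theorem \ref{main}, $\widetilde S\equiv4$, and $\widetilde X(\widetilde M)$ is the inverse image of a geodesic sphere of radius $\pi/3$. This is $S^1(1/2)\times S^3(\sqrt3/2)$. Since $[4,8]\subset[4,23/2]$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Take $\sigma=0$, $\gamma=3/2$ and $\delta=1/2$. Then $c_0=-4$, $c_1=c_2=0$, $c_3=3/4$, $c_4=-1/4$ and $c_5=1/4$. By \eqref{I0},
\[
2\Phi_{0,3/2,1/2}\simeq s(s-8)+y\Bigl(2-\frac s2+\frac32x+\frac12y\Bigr).
\]
Since $x\le1+s/2-y$, the last bracket is at most
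\[
\frac72+\frac s4-y=\frac{S+12}4-y .
\]
Thus \eqref{master} gives
\[
\int_M\Bigl\{(S-2)(S-10)+\tfrac14(S+12)|b|^2\Bigr\}\ge\int_M|b|^4\ge0 .
\]

If equality holds in the theorem, then $b\equiv0$. By \eqref{C1} and \eqref{C2}, $\alpha$ is constant and $u=0$, so $|q|$ is constant as well. Hence $\xi$ is principal, and the principal curvatures $\alpha$ and $-\alpha/2\pm|q|$ are constant. By Kimura's theorem, $X(M)$ is one of the two homogeneous minimal hypersurfaces. Conversely, these have $b=0$ and $S=2$ or $S=10$, so they give equality.
\end{proof}

\end{document}
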